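\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\hr}{\hat\rho}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{rema*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp thresholds and blow-up rates for the stress between closely located inclusions with imperfect bonding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An imperfect interface can keep the stress between two nearly touching inclusions bounded, but it does not always do so. We consider two smooth convex inclusions with nondegenerate contact in any dimension, under an arbitrary harmonic loading and with no symmetry assumption. The interfaces are of low-conductivity type or, for insulating inclusions, of high-conductivity type. In both cases we find the exact threshold of the bonding parameters for finiteness of the stress. Beyond it we prove an asymptotic formula for the maximal stress, whose leading coefficient vanishes only on a space of loadings of codimension one (two in the plane). For the low-conductivity type this answers a question of Dong, Yang and Zhu. For the high-conductivity type with parameters $\alpha_1,\alpha_2$, the stress is finite for all loadings if and only if the principal curvatures of the two inclusions at the contact point add up to at most $1/\alpha_1+1/\alpha_2$.
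\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines when an imperfect bonding prevents the concentration of stress between two closely located inclusions, and how large the stress is when it does not. By stress we mean the gradient of the solution to the conductivity problem. For perfectly bonded conductors or insulators it can blow up as the distance $\ep$ between the inclusions tends to zero \cite{AKL,BLY,DLY1,DLY2}; see \cite{DY} for a survey. Imperfect interfaces model thin membranes of low conductivity (LC) or high conductivity (HC) \cite{BM}. With biological cells in mind, Fukushima, Ji, Kang and Li \cite{FJKL} conjectured that such interfaces always make the stress finite, and proved this in a symmetric case.

We first describe the configuration. Let $d\ge2$ and write $x=(x',x_d)\in\R^d$. Let $D_1^0\subset\{x_d>0\}$ and $D_2^0\subset\{x_d<0\}$ be bounded convex domains with $C^\infty$ boundaries which touch at the origin. Near the origin their boundaries are graphs $x_d=f_1(x')$ and $x_d=-f_2(x')$. We assume that
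\[
Q(x'):=\tfrac12\,x'\cdot(F_1+F_2)x',\qquad F_j:=\nabla^2f_j(0),
\]
is positive definite, and we set
\[
D_1=D_1^0+\tfrac\ep2e_d,\qquad D_2=D_2^0-\tfrac\ep2e_d,\qquad \Omega=\Omega_\ep=\R^d\setminus\overline{D_1\cup D_2}.
\]
The normal $\nu$ points out of $D_j$. The symbols $|_+$ and $|_-$ indicate traces from $\Omega$ and from $D_j$, and $[u]=u|_+-u|_-$. A \emph{loading} is a function $h$ harmonic in $\R^d$.

For constants $\gamma_j>0$ and $k_j\in(0,\infty]$, the LC-type problem is
\begin{equation}\label{LC}\tag{LC}
\begin{cases}
\Delta u=0&\text{in }\Omega\cup D_1\cup D_2,\\
\p_\nu u|_+=k_j\p_\nu u|_-=\gamma_j^{-1}[u]&\text{on }\p D_j\ (j=1,2),\\
u-h=O(|x|^{1-d})&\text{as }|x|\to\infty.
\end{cases}
\end{equation}
If $k_j=\infty$, we delete the middle member of the second line and require instead that $u$ be constant in $D_j$ and $\int_{\p D_j}\p_\nu u|_+=0$. For constants $\alpha_j>0$, the HC-type problem for insulating inclusions is
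\begin{equation}\label{HC}\tag{HC-I}
\begin{cases}
\Delta u=0&\text{in }\Omega,\\
\p_\nu u|_++\alpha_j\Delta_Su=0&\text{on }\p D_j\ (j=1,2),\\
u-h=O(|x|^{1-d})&\text{as }|x|\to\infty,
\end{cases}
\end{equation}
where $\Delta_S$ is the surface Laplacian.

We review what is known, for equal bonding parameters. In \cite{FJKL} the inclusions are equal disks. The stress is shown to be bounded for \eqref{LC} with $k_j=\infty$ and $h=x_2$, and by conjugation for \eqref{HC} with $h=x_1$. Dong, Yang and Zhu \cite{DYZ1} studied \eqref{LC} with $k_j=\infty$ in a bounded domain. They proved boundedness for small $\gamma$ and disproved the conjecture for large $\gamma$. When the contact is umbilical, that is, $Q=\mu|x'|^2$, and the solution is odd in a tangential variable, they found the threshold $\gamma=1/\mu$ and a blow-up rate which is attained by equal balls. The dependence on small $\gamma$ was determined by Dong, Li and Zhao \cite{DLZ}.

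The work closest to ours is \cite{DYZ2}, which treats finite $k_j$ and umbilical contact. It removes the symmetry assumption from the upper bounds when $d=2$. When $d\ge3$ it proves, without symmetry, boundedness for $\gamma\le2/(d\mu)$ and an upper bound for larger $\gamma$. Whether this threshold and this bound are optimal is left open there. For \eqref{HC} with $d\ge3$, where conjugation is not available, we know of no earlier estimate uniform in $\ep$.

To state the results for both problems, put
\[
(p,\lambda):=\begin{cases}(1,\ \gamma_1^{-1}+\gamma_2^{-1})&\text{for \eqref{LC}},\\ (0,\ \alpha_1^{-1}+\alpha_2^{-1})&\text{for \eqref{HC}},\end{cases}
\qquad b:=d-3+2p.
\]
On the unit sphere $\Sp$ of $\R^{d-1}$ consider the operator
\[
\cA\psi:=-Q^{-p}\operatorname{div}_{\Sp}(Q^p\nabla_{\Sp}\psi)+\lambda Q^{-1}\psi,
\]
which is self-adjoint in $L^2(\Sp,Q^p\,d\omega)$. Let $\Lambda>0$ be its lowest eigenvalue and $E$ the corresponding eigenspace. If $d\ge3$, then $E$ is spanned by a positive function. If $d=2$, then $\Sp=\{\pm1\}$, there are no derivative terms, $\Lambda=\lambda/Q(1)$ and $\dim E=2$. Define $s$ by
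\begin{equation}\label{sdef}
s(s+b)=\Lambda,\qquad s>0.
\end{equation}

\begin{theo}\label{mainLC}
Let $u$ be the solution to \eqref{LC}, and let
\[
\lambda_*:=\max_{\psi\ne0}\frac{\int_{\Sp}Q\,(d\,\psi^2-|\nabla_{\Sp}\psi|^2)}{\int_{\Sp}\psi^2}.
\]
\begin{enumerate}
\item[\rm(i)] If $\lambda>\lambda_*$, then $\|\nabla(u-h)\|_{L^\infty(\Omega)}$ stays bounded as $\ep\to0$ for every loading $h$. The same holds for $\lambda=\lambda_*$ if $d\ge3$ or $k_1=k_2=\infty$.
\item[\rm(ii)] If $\lambda<\lambda_*$, then $s<1$. There are a linear map $h\mapsto c(h)\in E$ and a norm $N$ on $E$ such that, for every loading $h$,
\begin{equation}\label{limLC}
\lim_{\ep\to0}\ep^{(1-s)/2}\|\nabla(u-h)\|_{L^\infty(\Omega)}=N(c(h)).
\end{equation}
Moreover, $c$ maps the harmonic polynomials onto $E$.
\end{enumerate}
\end{theo}

The restriction in the critical case cannot be dropped, since equal disks of finite conductivity exhibit a logarithmic blow-up there \cite{DYZ2}.

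\begin{theo}\label{mainHC}
Let $u$ be the solution to \eqref{HC}, and let $H_j=\operatorname{tr}F_j$ be the sum of the principal curvatures of $\p D_j^0$ at the origin.
\begin{enumerate}
\item[\rm(i)] If $\alpha_1^{-1}+\alpha_2^{-1}\ge H_1+H_2$, then $\|\nabla(u-h)\|_{L^\infty(\Omega)}$ stays bounded as $\ep\to0$ for every loading $h$.
\item[\rm(ii)] If $\alpha_1^{-1}+\alpha_2^{-1}<H_1+H_2$, then $s<2$. There are a linear map $h\mapsto c(h)\in E$ and a norm $N$ on $E$ such that, for every loading $h$,
\begin{equation}\label{limHC}
\lim_{\ep\to0}\ep^{(2-s)/2}\|\nabla(u-h)\|_{L^\infty(\Omega)}=N(c(h)).
\end{equation}
Moreover, $c$ maps the harmonic polynomials onto $E$. If $\alpha_1=\alpha_2$ and $D_2^0$ is the reflection of $D_1^0$ in $\{x_d=0\}$, then $c(x_d)\ne0$.
\end{enumerate}
\end{theo}

Thus the thresholds and the rates are sharp for \emph{every} pair of inclusions in our class. The rates are attained by all loadings outside a subspace of codimension one, or two if $d=2$.

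If $Q=\mu|x'|^2$ and $\gamma_1=\gamma_2=\gamma$, then $\lambda_*=d\mu$ and $s(s+d-1)=2/(\mu\gamma)$. In this case the upper bounds contained in Theorem \ref{mainLC} are those of \cite{DYZ2}, where less smoothness is assumed. Part (ii) shows that they are optimal and that the threshold is indeed $2/(d\mu)$; the passage to bounded domains is explained at the end of Section \ref{secLC}.

As an example, take two balls of radius $R$ in $\R^3$. For \eqref{LC} the threshold is $\gamma=2R/3$. Perfectly conducting balls with $\gamma=R$ are neutral, that is, they do not perturb any uniform field \cite{TR}. Nevertheless a generic loading produces between them a stress of order $\ep^{(\sqrt3-2)/2}$. For \eqref{HC} the threshold is $\alpha=R/2$, and above it the loading $h=x_3$ produces a stress of order $\ep^{-1+\sqrt{R/(2\alpha)}}$.

Sections \ref{secLC} and \ref{secHC} contain the proofs. Following \cite{DLY1,DLY2,DYZ1}, we reduce the problem in the gap to a degenerate equation in $d-1$ variables. A weighted eigenvalue problem on $\Sp$ appears in \cite{DLY2}, where the first nonzero eigenvalue is the relevant one. Here it is the lowest one, so that the eigenfunction provides barriers. The coefficient $c(h)$ is read off from the touching configuration, as was done for perfect conductors in \cite{KLY}. The main point is that $c$ does not vanish identically. We prove this by constructing local solutions which contain the singular mode, and by using the duality argument familiar from Runge approximation \cite{Lax}.

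\section{Proof of Theorem \ref{mainLC}}\label{secLC}

By the Rayleigh formula for $\Lambda$, the numbers $\lambda-\lambda_*$ and $\Lambda-d$ have the same sign. By \eqref{sdef}, this is also the sign of $s-1$.

We begin with the weak formulation. Call a function \emph{admissible} if it is of class $H^1$ on each $D_j$ and on bounded parts of $\Omega$, and is constant in $D_j$ whenever $k_j=\infty$. Put
\[
\cE(u,\xi):=\int_\Omega\nabla u\cdot\nabla\xi+\sum_{j=1}^2\Big(k_j\int_{D_j}\nabla u\cdot\nabla\xi+\frac1{\gamma_j}\int_{\p D_j}[u][\xi]\Big),
\]
omitting the integral over $D_j$ if $k_j=\infty$. The admissible functions of finite energy $\cE(u,u)$, modulo constants, form a Hilbert space $\cV$. Fix $R_0$ such that the inclusions lie well inside $\{|x|<R_0\}$. We normalize elements of $\cV$ to have mean zero on $\{|x|=3R_0\}$. If such an element is harmonic for $|x|>2R_0$ and has no flux through large spheres, then its expansion in spherical harmonics shows that it is $O(|x|^{1-d})$, with gradient $O(|x|^{-d})$.

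Let $\zeta$ be smooth, with $\zeta=0$ for $|x|\le R_0$ and $\zeta=1$ for $|x|\ge2R_0$. The function $\Delta(\zeta h)$ has compact support and integral zero. Hence there is $u'\in\cV$ with $\cE(u',\xi)=\int\Delta(\zeta h)\xi$ for all $\xi\in\cV$, and its energy is bounded uniformly in $\ep$. Then
\[
u_h^\ep:=\zeta h+u'
\]
solves \eqref{LC}. It is the only solution, because the difference of two solutions has zero energy.

Let $Z_r:=\{|x'|<r,\ |x_d|<r\}$. We fix a small $r_0\in(0,1)$ and always assume that
\[
2\sqrt\ep\le r\le r_0.
\]
Constants are independent of $\ep$ and, unless otherwise indicated, of $r$. A \emph{solution in $Z_r$} is a function $u$, admissible in $Z_r$, such that $\cE(u,\xi)=0$ for every admissible $\xi$ vanishing outside $Z_r$. It is smooth up to the interfaces from either side. Testing with $(\pm u-M)_+$ shows that it obeys the maximum principle.

Away from the origin the geometry does not degenerate as $\ep\to0$. There the Poincar\'e and trace inequalities and the local elliptic estimates hold uniformly for small $\ep$. Using them near $\p Z_{r/2}$, and then the maximum principle, we obtain
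\begin{equation}\label{sup}
\sup_{Z_{r/2}}|u|\le C_r\,\cE(u,u)^{1/2}\quad\text{if $u\in\cV$ is a solution in $Z_r$}.
\end{equation}
In particular $u_h^\ep$ is uniformly bounded in $Z_{r_0/2}$. Likewise $\nabla(u_h^\ep-h)$ is uniformly bounded in $\Omega\setminus Z_r$ for each fixed $r$.

\subsection{Estimates in the gap}

Set
\[
\delta:=\ep+f_1+f_2,\quad \tau:=\frac{x_d+\ep/2+f_2}{\delta},\quad \rho:=(\ep+|x'|^2)^{1/2},\quad \hr:=\frac\rho r.
\]
Then $\delta$ is comparable to $\rho^2$, and $\rho\le\hr\le2$ in $Z_r$. The gap $\Omega\cap Z_r$ lies between $\Gamma_1=\{\tau=1\}$ and $\Gamma_2=\{\tau=0\}$. For a function $z$ in the gap, $z_j(x')$ denotes its trace on $\Gamma_j$. We write $F=O_*(M)$ if, in the coordinates $(x',\tau)$,
\[
|\nabla_{x'}^l\p_\tau^iF|\le C_{l,i}\,M\rho^{-l}\quad\text{for all }l,i\ge0.
\]
We denote by $\nabla'$ and $\Delta'$ the horizontal gradient and Laplacian at fixed $x_d$. Since $\nabla'\tau=O_*(\rho^{-1})$, the relation $F=O_*(M)$ implies $\nabla'F=O_*(M/\rho)$. With $J_j=(1+|\nabla f_j|^2)^{1/2}=1+O_*(\rho^2)$, we have
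\begin{equation}\label{normal}
J_j\p_\nu z=\nabla f_j\cdot\nabla'z+(-1)^j\p_dz\ \text{ on }\Gamma_j,\qquad \p_d=\delta^{-1}\p_\tau.
\end{equation}

Given $x_0'$, put $\rho_0=\rho(x_0')$ and $y=(x'-x_0')/\rho_0$. For $\kappa\le1/2$ consider the cell $\cC_\kappa=\{|y|<\kappa,\ 0<\tau<1\}$, on which $\rho$ is comparable to $\rho_0$. In the next lemma all norms refer to the variables $(y,\tau)$. It is proved by tangential differentiation, as for laminates \cite{LN}. Related estimates are found in \cite{DLZ,DYZ1,DYZ2}.

\begin{lemm}\label{cell}
Let $z$ be a harmonic function of $x$ in $\cC_\kappa$, smooth up to $\Gamma_j$, with $z-\gamma_j\p_\nu z=g_j$ on $\Gamma_j$. Put $M_l=\sup_{\cC_\kappa}|z|+\sum_j\|g_j\|_{H^l(|y|<\kappa)}$. For $\kappa'<\kappa$ and $l\ge0$ there are $C$ and $l'$, independent of $\ep$ and $x_0'$, such that
\begin{gather}
\|z_j\|_{H^l(|y|<\kappa')}\le CM_l,\label{cell1}\\
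\|z\|_{C^l(\cC_{\kappa'})}+\rho_0^{-2}\|\p_\tau^2z\|_{C^l(\cC_{\kappa'})}\le CM_{l'}.\label{cell2}
\end{gather}
\end{lemm}

\begin{proof}
Let $A=\delta/\rho_0^2$, $\beta=\rho_0\nabla'\tau$ and $X=\nabla_y+\beta\p_\tau=\rho_0\nabla'$. The functions $A^{\pm1}$, $\beta$ and $J_j$ are uniformly bounded in every $C^l(\cC_\kappa)$. For $\xi$ vanishing near $|y|=\kappa$,
\begin{equation}\label{weakcell}
\int\Big(A\,Xz\cdot X\xi+\frac{\p_\tau z\,\p_\tau\xi}{\rho_0^2A}\Big)dy\,d\tau+\sum_j\frac1{\gamma_j}\int J_j(z_j-g_j)\xi_j\,dy=0.
\end{equation}
The quadratic form occurring here is uniformly comparable to
\[
\mathcal N(z)^2:=\|\nabla_yz\|_{L^2}^2+\rho_0^{-2}\|\p_\tau z\|_{L^2}^2+\sum_j\|z_j\|_{L^2}^2.
\]
The forms obtained by differentiating its coefficients in $y$ are bounded by $C\mathcal N(z)\mathcal N(\xi)$. Take $\xi=\p_y^n(\eta^2\p_y^nz)$, where $n$ is a multi-index and $\eta(y)$ is a cutoff function. This gives
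\[
\mathcal N(\eta\p_y^nz)\le C\Big(\|\p_y^nz\|_{L^2}+\sum_{|n'|<|n|}\mathcal N(\p_y^{n'}z)+\sum_j\|g_j\|_{H^{|n|}}\Big),
\]
with the norms on the right taken over the support of $\eta$. The first term on the right is at most $CM_0$ if $n=0$, and is dominated by the second term otherwise. By induction, $\mathcal N(\p_y^nz)\le CM_{|n|}$ on smaller cells. This proves \eqref{cell1}, and bounds all $\p_y^nz$ and $\p_y^n\p_\tau z$ in $L^2$.

The Laplace equation reads
\begin{equation}\label{lap}
\p_\tau^2z=-\rho_0^2A^2\,X\cdot Xz.
\end{equation}
If the terms containing $\p_\tau^2z$ are collected on the left, their coefficient is $1+\rho_0^2A^2|\beta|^2\ge1$. So all derivatives of $z$ are bounded in $L^2$, by induction on the number of $\tau$-derivatives. The Sobolev inequality and a second use of \eqref{lap} give \eqref{cell2}.
\end{proof}

Below we derive estimates in finitely many steps, each valid in a slightly smaller cylinder than the preceding one. Since $\kappa$ may be taken small, we can start from $Z_r$ and arrange that all these cylinders contain $Z_{r/2}$. We do not record the intermediate radii.

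The operator which governs the solution in the gap is
\[
\cL v:=\delta\Delta v+p\nabla\delta\cdot\nabla v-\lambda v,\qquad v=v(x').
\]

\begin{lemm}\label{redLC}
Let $z$ be harmonic in $\Omega\cap Z_r$ with $|z|\le C$, and suppose that $z-\gamma_j\p_\nu z=g_j=O_*(1)$ on $\Gamma_j$. Then $v:=z_2$ satisfies
\[
z=v+O_*(\rho^2),\qquad \cL v=-g_1/\gamma_1-g_2/\gamma_2+O_*(\rho^2).
\]
In particular, $\nabla z=(\nabla v,0)+O(1)$.
\end{lemm}

\begin{proof}
By Lemma \ref{cell}, $z=O_*(1)$ and $\p_\tau^2z=O_*(\rho^2)$. The boundary condition and \eqref{normal} give $\p_\tau z=O_*(\rho^2)$ on $\Gamma_2$, and hence everywhere. Thus $z=v+O_*(\rho^2)$, so that $\nabla'z=\nabla v+O_*(\rho)$ and $\Delta'z=\Delta v+O_*(1)$. We add the two identities \eqref{normal} and use $\p_d^2z=-\Delta'z$ to obtain
\[
\sum_j\frac{J_j}{\gamma_j}(z_j-g_j)=\sum_j\nabla f_j\cdot(\nabla'z)_j+\delta\int_0^1\Delta'z\,d\tau
=\nabla\delta\cdot\nabla v+\delta\Delta v+O_*(\rho^2).
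\]
The left-hand side is $\lambda v-\sum_jg_j/\gamma_j+O_*(\rho^2)$.
\end{proof}

\subsection{The reduced equation}\label{secred}

In this subsection $p$ may be $0$ or $1$. For $i=0,1$ let
\[
L_i:=(i+Q)\Delta+p\nabla Q\cdot\nabla-\lambda.
\]
In polar coordinates $x'=t\omega$ we have
\begin{equation}\label{polar}
L_0=Q(\omega)\big((t\p_t)^2+b\,t\p_t-\cA\big).
\end{equation}
Moreover,
\begin{equation}\label{diff}
|\cL v-L_0v|\le C(\ep+|x'|^3)|\nabla^2v|+C|x'|^2|\nabla v|.
\end{equation}
The roots of $a(a+b)=\Lambda$ are $s$ and $-s-b<0$. In particular $2s+b>0$. We fix a positive function $\psi_0\in E$. We also fix a smooth function $\chi:\R^{d-1}\to[0,1]$ with $\chi(y)=0$ for $|y|\le1/2$ and $\chi(y)=1$ for $|y|\ge1$.

\begin{lemm}\label{barrier}
Let $0<a\le\min\{s,2\}$ and $\sigma>a$, and let $r_0$ be small enough. If $|v|\le C$ and $\cL v=O_*(\hr^\sigma)$ for $|x'|\le r$, then $v=O_*(\hr^a)$ in any fixed fraction of this ball.
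\end{lemm}

\begin{proof}
Write $T=|x'|/r$ and $T_0=\sqrt\ep/r$. If $a<s$, replace $\sigma$ by $a$ and let $\phi=T^a\psi_0(\omega)$. If $a=s$, we may assume $\sigma\le s+1$, and we let $\phi=(T^s-\frac12T^\sigma)\psi_0(\omega)$. In both cases $\phi$ is comparable to $T^a$, and \eqref{polar} gives $L_0\phi\le-2c_0T^\sigma$ with $c_0>0$.

For $T\ge T_0$, \eqref{diff} and $a\le2$ give
\[
|\cL\phi-L_0\phi|\le C(T_0^2T^{a-2}+rT^{a+1})\le CT_0^a+c_0T^\sigma
\]
if $r_0$ is small. For $T\le T_0$ we have $\cL(\chi(x'/\sqrt\ep)\phi)=O(T_0^a)$. Since $\cL1=-\lambda$, it follows that
\[
W:=\chi(x'/\sqrt\ep)\phi+KT_0^a
\]
satisfies $\cL W\le-\hr^\sigma/C$ when $K$ is a large constant. Also $W$ is comparable to $\hr^a$. The maximum principle gives $|v|\le CW$. The bounds for the derivatives follow from interior estimates in the variable $y$, in which $\cL$ is uniformly elliptic with uniformly smooth coefficients.
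\end{proof}

Let $\Pi$ be the orthogonal projection of $L^2(\Sp,Q^p\,d\omega)$ onto $E$. The amplitude of the singular mode of $v$ at radius $t$ is
\[
m_v(t):=t^{-s}\,\Pi\big(v(t\,\cdot)\big)\in E.
\]
The next lemma shows that it is almost constant for $\sqrt\ep\ll t\ll r$.

\begin{lemm}\label{amp}
Let $0<\theta<\min\{1,2s+b\}$, and suppose that
\begin{equation}\label{hyp}
v=O_*(\hr^s),\qquad \cL v=O(\hr^{s+\theta})\qquad\text{for }|x'|\le r/2.
\end{equation}
Then, for $\sqrt\ep\le t_1\le t_2\le r/2$,
\[
|m_v(t_1)-m_v(t_2)|\le Cr^{-s}\big((t_2/r)^\theta+(\sqrt\ep/t_1)^\theta\big).
\]
\end{lemm}

\begin{proof}
Put $Y=t\p_tm_v$ and $B(t)=r^{-s}((t/r)^\theta+(\sqrt\ep/t)^\theta)$. By \eqref{polar}, \eqref{diff} and \eqref{hyp}, for $t\ge\sqrt\ep$,
\[
t\p_tY+(2s+b)Y=t^{-s}\,\Pi\big(Q^{-1}(L_0v)(t\,\cdot)\big)=O(B(t)).
\]
Also $|Y(\sqrt\ep)|\le Cr^{-s}$. Multiply the equation by $t^{2s+b-1}$ and integrate from $\sqrt\ep$. Since $\theta<2s+b$, this gives $|Y(t)|\le CB(t)$. It remains to integrate $Y/t$ from $t_1$ to $t_2$.
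\end{proof}

\begin{lemm}\label{liouville}
Let $s\le2$. Suppose that $L_1V=0$ in $\R^{d-1}$, that $|\nabla^lV|\le C_l(1+|y|)^{s-l}$ for all $l$, and that $m_V(t)\to0$ as $t\to\infty$. Then $V=0$.
\end{lemm}

\begin{proof}
Let $V_\infty$ be a limit of $R^{-s}V(Ry)$ along a sequence $R\to\infty$. Then $L_0V_\infty=0$ for $y\ne0$, $|V_\infty|\le C|y|^s$, and $m_{V_\infty}=0$. By \eqref{polar}, the coefficient of $V_\infty(t\,\cdot)$ along an eigenfunction of $\cA$ with eigenvalue greater than $\Lambda$ is a combination of $t^{s'}$ and $t^{-s'-b}$, where $s'>s$. It is bounded by $Ct^s$ on $(0,\infty)$, so it vanishes. Hence $V_\infty=0$, and therefore $V=o(|y|^s)$.

Since $s\le2$, the function $L_1(\chi|y|^s\psi_0)$ is bounded. So $W=\chi|y|^s\psi_0+K$ satisfies $L_1W\le0$ for large $K$. The maximum principle on large balls gives $|V|\le\kappa W$ for every $\kappa>0$.
\end{proof}

\subsection{Upper bounds for the gradient}

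We use three classical local estimates for a harmonic function near a smooth boundary. Bounded Neumann data give a $C^\sigma$ bound for every $\sigma<1$. Data in $C^{1/2}$ give a $C^{1,1/2}$ bound. Data in $H^l$ give an $H^{l+1}$ bound for the trace. For $F$ harmonic in $D_j$, the last estimate at scale $\rho_0$ is
\begin{equation}\label{neumann}
\|F|_{\Gamma_j}\|_{H^{l+1}(|y|<\kappa')}\le C\big(\sup|F|+\rho_0\|\p_\nu F\|_{H^l(|y|<\kappa)}\big).
\end{equation}
Here the supremum is over the points of $D_j$ within distance $2\kappa\rho_0$ of the point of $\Gamma_j$ over $x_0'$.

Let $u$ be a solution in $Z_r$ with $|u|\le1$, and let $U_j$ be the value of $u|_-$ on $\Gamma_j$ at $x'=0$. We claim that for every $\sigma\in(0,1)$,
\begin{equation}\label{inner}
u|_-=U_j+O_*(\hr^\sigma)\quad\text{on }\Gamma_j.
\end{equation}
This is trivial if $k_j=\infty$. Otherwise $\p_\nu u|_-=[u]/(k_j\gamma_j)$. We apply alternately \eqref{neumann} with $F=u$, and \eqref{cell1} with $z=u$ and $g_j=u|_-$. Each round gains one derivative, so all the traces $u|_\pm$ are $O_*(1)$. Now apply \eqref{neumann} to $F=u-U_j$. The $C^\sigma$ estimate at scale $r$ gives $\sup|F|\le C(\rho_0/r)^\sigma$, and \eqref{inner} follows.

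As in \cite{DYZ2}, we remove the constants $U_j$ by an affine function. Let
\[
P:=\frac{\gamma_2U_1+\gamma_1U_2+(U_1-U_2)x_d}{\gamma_1+\gamma_2},\qquad v[u]:=(u-P)_2.
\]
The map $u\mapsto v[u]$ is linear and annihilates constants. By \eqref{normal}, $P-\gamma_j\p_\nu P=U_j+O_*(\rho^2)$ on $\Gamma_j$. So Lemma \ref{redLC} applies to $z=u-P$ with $g_j=O_*(\hr^\sigma)$. Together with Lemma \ref{barrier}, it gives for $v=v[u]$
\begin{equation}\label{first}
\cL v=O_*(\hr^\sigma),\qquad v=O_*(\hr^a),\qquad u=P+v+O_*(\rho^2),
\end{equation}
whenever $0<a<\sigma<1$ and $a\le s$. The choice $a=s$ yields the following.

\begin{prop}\label{propLC}
Suppose $s<1$. There is $\theta>0$ such that, for every solution $u$ in $Z_r$ with $|u|\le1$, the function $v=v[u]$ satisfies the hypotheses of Lemma \ref{amp}, and
\begin{equation}\label{gradLC}
\nabla u=(\nabla v,0)+O(1)\quad\text{in }\Omega\cap Z_{r/2}.
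\end{equation}
\end{prop}

\begin{proof}[Proof of Theorem \ref{mainLC} (i)]
Now $s\ge1$. Let $u=u_h^\ep$ and $r=r_0/2$, so that $\hr$ is comparable to $\rho$. By \eqref{inner} and \eqref{first} with $a=1/2$, the jump $[u]$ on $\Gamma_j$ differs from its value at $x'=0$ by $O_*(\rho^{1/2})$. In particular it is bounded in $C^{1/2}$. If $k_j<\infty$, then $u|_{D_j}$ is therefore bounded in $C^{1,1/2}$ near the origin. Apply \eqref{neumann} to the difference between $u|_{D_j}$ and its first order Taylor polynomial at the point of $\Gamma_j$ over $0$. We obtain
\[
u|_-=U_j+q_j\cdot x'+O_*(\rho^{3/2})\quad\text{on }\Gamma_j
\]
with bounded vectors $q_j$. If $k_j=\infty$, this holds with $q_j=0$.

The harmonic polynomial $P'=(q+x_dq')\cdot x'$ satisfies $P'-\gamma_j\p_\nu P'=q_j\cdot x'+O_*(\rho^2)$ on both $\Gamma_j$ provided that
\[
q-\gamma_1F_1q+\gamma_1q'=q_1,\qquad q-\gamma_2F_2q-\gamma_2q'=q_2.
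\]
If $k_1=k_2=\infty$, take $q=q'=0$. In general the system is uniquely solvable unless $(F_1+F_2)q=\lambda q$ for some $q\ne0$. In that event $L_0(q\cdot x')=0$, so $q\cdot\omega$ is an eigenfunction of $\cA$ with eigenvalue $d\le\Lambda$. This forces $\lambda=\lambda_*$, and also $d=2$ because $q\cdot\omega$ changes sign. That case is excluded.

Thus $z=u-P-P'$ satisfies the hypotheses of Lemma \ref{redLC} with $g_j=O_*(\rho^{3/2})$. Lemma \ref{barrier} with $a=1$ gives $z_2=O_*(\rho)$. Hence $\nabla z$ is bounded in the gap, and so is $\nabla u$.
\end{proof}

\subsection{The limit as the inclusions touch}\label{seclim}

For the rest of this section we assume $s<1$.

\begin{lemm}\label{conv}
As $\ep\to0$, the solution $u_h^\ep$ converges to a function $u_h^0$, locally smoothly away from the origin and up to the interfaces. The numbers $U_j$ converge as well.
\end{lemm}

\begin{proof}
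The uniform estimates above give convergence along subsequences. They include a uniform H\"older bound in $D_j$, so the limit of $U_j$ is determined by that of $u_h^\ep$. Let $w$ be the difference of two limits. It is bounded, has finite energy, and solves the problem for $\ep=0$ and $h=0$ away from the origin. Passing to the limit in the Neumann problem in $D_j$ gives
\[
k_j\int_{D_j^0}|\nabla w|^2=\gamma_j^{-1}\int_{\p D_j^0}[w]\,w|_-.
\]
If $k_j=\infty$, the right-hand side is zero by the flux condition. In $\Omega_0$ we integrate by parts with a cutoff which vanishes in $Z_t$ and equals $1$ outside $Z_{2t}$. Its Dirichlet integral over $\Omega_0$ is $O(t^{d-1})$. Letting $t\to0$, we obtain
\[
\int_{\Omega_0}|\nabla w|^2=-\sum_j\gamma_j^{-1}\int_{\p D_j^0}[w]\,w|_+.
\]
Adding these identities shows that $w$ has zero energy. Hence $w=0$.
\end{proof}

\begin{proof}[Proof of \eqref{limLC}]
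Let $v^\ep=v[u_h^\ep]$. By Lemma \ref{conv}, $m_{v^\ep}(t)$ converges as $\ep\to0$ for each small $t>0$. By Proposition \ref{propLC} and Lemma \ref{amp}, the limit
\begin{equation}\label{cdef}
c(h):=\lim_{t\to0}\lim_{\ep\to0}m_{v^\ep}(t)
\end{equation}
exists. It is linear in $h$, and Lemma \ref{amp} also gives, for $R\ge1$,
\begin{equation}\label{match}
\lim_{\ep\to0}m_{v^\ep}(\ep^{1/4})=c(h),\qquad \limsup_{\ep\to0}|m_{v^\ep}(R\sqrt\ep)-c(h)|\le CR^{-\theta}.
\end{equation}

Put $V^\ep(y)=\ep^{-s/2}v^\ep(\sqrt\ep\,y)$. By \eqref{hyp},
\begin{equation}\label{Vbound}
|\nabla^lV^\ep|\le C_l(1+|y|)^{s-l},
\end{equation}
and every subsequential limit $V$ solves $L_1V=0$ in $\R^{d-1}$. By \eqref{match}, $m_V(R)\to c(h)$ as $R\to\infty$. Lemma \ref{liouville} shows that $V$ is determined by $c=c(h)$ and depends linearly on it. We denote it by $V_c$. Thus $V^\ep\to V_c$ locally smoothly.

Since $s<1$, \eqref{Vbound} makes $\nabla V^\ep$ uniformly small for large $|y|$. Hence \eqref{gradLC} yields \eqref{limLC} with
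\[
N(c):=\sup|\nabla V_c|.
\]
If $N(c)=0$, then $V_c$ is a constant solution of $L_1V=0$. So $V_c=0$ and $c=0$. Thus $N$ is a norm on the range of $c$.
\end{proof}

\subsection{Excitation of the singular mode}\label{seconto}

It remains to show that $c$ maps the harmonic polynomials onto $E$. Let $\psi\in E$ have norm one, and put $\varphi(x')=\chi(x'/\sqrt\ep)|x'|^s\psi(\omega)$. By \eqref{polar} and \eqref{diff},
\begin{equation}\label{phi}
\varphi=O_*(\rho^s),\qquad \cL\varphi=O(\rho^{s+1}+\ep\rho^{s-2}).
\end{equation}
We write $\|\cdot\|$ for the norm of $L^2(|x'|<r)$.

\begin{lemm}\label{local}
For each $r\le r_0$ and all sufficiently small $\ep$, there is a solution $u^*$ in $Z_r$ such that
\[
|u^*|\le Cr^s,\qquad \|v[u^*]-\varphi\|\le Cr^{s+d/2}.
\]
Its energy in $Z_r$ stays bounded as $\ep\to0$, and it vanishes in $D_j$ if $k_j=\infty$.
\end{lemm}

\begin{proof}
Let $\Phi=\varphi(x')$ in the gap and $\Phi=0$ in the inclusions. Its energy in $Z_r$ is bounded. By the Riesz theorem there is an admissible $w$, vanishing outside $Z_r$, such that $u^*=\Phi+w$ is a solution in $Z_r$. The maximum principle gives $|u^*|\le Cr^s$.

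Let $\xi$ be admissible and vanish outside $Z_r$, with $\cE(\xi,\xi)=1$. Let $I(x')^2$ be the integral of $|\p_d\xi|^2$ in $x_d$ across the gap. Then
\begin{equation}\label{vertical}
|\xi-\xi_2|\le\delta^{1/2}I\ \text{ in the gap},\qquad\|I\|\le1.
\end{equation}
Integration along vertical segments in $D_j\cap Z_r$ gives $\|\xi|_-\|\le Cr^{1/2}$ on $\Gamma_j$. Hence $\|\xi_j\|\le C$. By Green's formula and \eqref{normal},
\[
\cE(\Phi,\xi)=-\int_{\Omega\cap Z_r}\xi\Delta\varphi\,dx+\sum_j\int\Big(\frac{J_j}{\gamma_j}\varphi\,(\xi_j-\xi|_-)-\xi_j\nabla f_j\cdot\nabla\varphi\Big)dx'.
\]
Replacing $\xi$ and $\xi_1$ by $\xi_2$ with the help of \eqref{vertical}, we find
\[
\cE(\Phi,\xi)=-\int\xi_2\,\cL\varphi\,dx'+O\big(\|\rho^{s+1}\|+r^{1/2}\|\rho^s\|\big).
\]
Since $\ep\rho^{s-2}\le\ep^{s/2}$, \eqref{phi} shows that this is $O(r^{s+d/2})$ for small $\ep$. As $\cE(w,w)=-\cE(\Phi,w)$, we conclude that
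\[
\|w_2\|\le C\,\cE(w,w)^{1/2}\le Cr^{s+d/2}.
\]

If $k_j<\infty$, then $u^*$ is harmonic in $D_j\cap Z_r$, vanishes on $D_j\cap\p Z_r$, and has Neumann data $O(r^s)$ on $\Gamma_j$. Comparison with $Cr^s(r-|x_d|)$ gives $|U_j|\le Cr^{s+1}$. If $k_j=\infty$, then $U_j=0$. So $P=O(r^{s+1})$, and the lemma follows from $v[u^*]-\varphi=w_2-P_2$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{mainLC} (ii)]
Suppose that a unit vector $\psi\in E$ is orthogonal to $c(h)$ for all harmonic polynomials $h$. For a solution $u$ near the origin put
\[
\ell_\ep(u):=\langle m_{v[u]}(\ep^{1/4}),\psi\rangle.
\]
By \eqref{match}, $\ell_\ep(u_h^\ep)\to0$ for all such $h$.

\emph{Step 1.} Let $\kappa\in(0,1/4)$, and let $\ep$ be small. By Lemma \ref{local} there is $t\in(\kappa r,2\kappa r)$ with $|m_{v[u^*]}(t)-\psi|\le C_\kappa r^{1/2}$. Proposition \ref{propLC} and Lemma \ref{amp}, applied to $u^*/(Cr^s)$, then give
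\[
|\ell_\ep(u^*)-1|\le C_\kappa r^{1/2}+C\kappa^\theta+C\ep^{\theta/4}.
\]
We fix first $\kappa$ and then $r$ so small that
\begin{equation}\label{half}
\ell_\ep(u^*)\ge1/2\quad\text{for all small }\ep.
\end{equation}
From now on constants may depend on $r$.

\emph{Step 2.} Let $\cX\subset\cV$ be the closed subspace of functions which are solutions in $Z_{r/4}$. By \eqref{sup} and Proposition \ref{propLC}, $\ell_\ep$ is a functional on $\cX$ whose norm is bounded uniformly in $\ep$. So there is $G_\ep\in\cX$, of uniformly bounded energy, such that
\[
\ell_\ep(\xi)=\cE(G_\ep,\xi)\quad\text{for all }\xi\in\cX.
\]
Any $\xi\in\cV$ which is constant in $Z_{r/4}$ belongs to $\cX$ and has $\ell_\ep(\xi)=0$. Therefore, outside $\overline{Z_{r/4}}$, the function $G_\ep$ is harmonic and satisfies the pointwise interface conditions. For the same reason it has no flux through large spheres, so $G_\ep=O(|x|^{1-d})$. Along a subsequence, $G_\ep$ converges to a function $G$, locally smoothly outside $\overline{Z_{r/4}}$ and up to the interfaces.

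\emph{Step 3.} Let $h$ be a harmonic polynomial and $u=u_h^\ep$. Let $\eta\in C_c^\infty(\R^d)$ equal $1$ for $|x|\le3R_0$. Then $\eta u\in\cX$ and $\cE(u,\eta G_\ep)=0$. Hence
\begin{align*}
\ell_\ep(u)&=\cE(G_\ep,\eta u)-\cE(u,\eta G_\ep)=\int\nabla\eta\cdot(u\nabla G_\ep-G_\ep\nabla u)\\
&=\int_{|x|=3R_0}\big(G_\ep\,\p_{|x|}h-h\,\p_{|x|}G_\ep\big).
\end{align*}
In the last step we replaced $u$ by $h$, which is allowed because $u-h$ and $G_\ep$ are harmonic and $O(|x|^{1-d})$ outside this sphere. Letting $\ep\to0$, we see that the last integral vanishes with $G$ in place of $G_\ep$.

For $|x|>2R_0$ write $G=\sum_{n\ge1}|x|^{2-d-n}Y_n$, with spherical harmonics $Y_n$ of degree $n$. The choice $h=|x|^nY_n$ gives $Y_n=0$. The set $\Omega_0\setminus\overline{Z_{r/4}}$ is connected, since by convexity each of its points is joined to infinity by a horizontal ray. So $G=0$ there. The interface conditions give $G|_-=0$ on $\p D_j^0\setminus\overline{Z_{r/4}}$, and also $\p_\nu G|_-=0$ if $k_j<\infty$. By unique continuation, or by constancy if $k_j=\infty$, we have $G=0$ in $D_j^0\cap Z_r\setminus\overline{Z_{r/4}}$ too.

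\emph{Step 4.} Choose cutoff functions $\eta_1\in C_c^\infty(Z_{3r/4})$ and $\eta_2\in C_c^\infty(Z_{r/2})$ which equal $1$ on $Z_{r/2}$ and on $Z_{r/3}$, respectively. Then $\eta_1u^*$ belongs to $\cX$ and has bounded energy. Let $G_\ep'=\eta_2G_\ep$, except that $G_\ep'=0$ in $D_j$ if $k_j=\infty$. Since $u^*$ is a solution, $\cE(G_\ep',\eta_1u^*)=\cE(G_\ep',u^*)=0$. Thus
\[
\ell_\ep(u^*)=\cE(G_\ep-G_\ep',\eta_1u^*).
\]
In $Z_{r/3}$ the function $G_\ep-G_\ep'$ vanishes, apart from its constant values in inclusions with $k_j=\infty$. By Step 3 these constants tend to zero, and $G_\ep\to0$ smoothly in $Z_{3r/4}\setminus Z_{r/3}$. So the energy of $G_\ep-G_\ep'$ in $Z_{3r/4}$ tends to zero along the subsequence. This contradicts \eqref{half}.
\end{proof}

\begin{rema*}
In \cite{DYZ1,DYZ2} the problem is posed in a bounded smooth domain $\mathcal O$ containing the closures of the inclusions, with a Dirichlet condition on $\p\mathcal O$. The rate in Theorem \ref{mainLC} (ii) is attained there by a datum independent of $\ep$. Indeed, take $h$ with $c(h)\ne0$ and the datum $u_h^0|_{\p\mathcal O}$. By Lemma \ref{conv} and the maximum principle, the solution differs from $u_h^\ep$ by $o(1)$ uniformly. By Proposition \ref{propLC}, the two gradients differ by $o(\ep^{(s-1)/2})$ in the gap.
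\end{rema*}

\section{Proof of Theorem \ref{mainHC}}\label{secHC}

We first identify the threshold. Now $p=0$, and $\Delta Q=H_1+H_2$. If $\lambda=H_1+H_2$, then $L_0Q=0$. By \eqref{polar}, $Q|_{\Sp}$ is then a positive eigenfunction of $\cA$ with eigenvalue $2(2+b)$, and so $s=2$. Since $\Lambda$ is strictly increasing in $\lambda$, the number $s-2$ always has the sign of $\lambda-H_1-H_2$.

In this section functions are defined in $\Omega$ only. A function is admissible if it is of class $H^1$ on bounded parts of $\Omega$ and has traces in $H^1(\p D_j)$. The energy form is
\[
\cE(u,\xi):=\int_\Omega\nabla u\cdot\nabla\xi+\sum_j\alpha_j\int_{\p D_j}\nabla_Su\cdot\nabla_S\xi.
\]
With these definitions, the construction of $u_h^\ep$, the maximum principle and \eqref{sup} carry over unchanged. Regularity up to $\p D_j$ follows as usual from tangential difference quotients. The reduced unknown is now the potential difference across the gap. We put
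\[
v[u]:=u_1-u_2,\qquad \tau_0:=\frac{\alpha_1}{\alpha_1+\alpha_2},\qquad \bar u:=\tau_0u_1+(1-\tau_0)u_2.
\]

\begin{lemm}\label{redHC}
Let $M=\hr^a$ with $0\le a\le1$. Let $u$ be a solution in $Z_r$ with $|u-U|\le CM$ for some constant $U$, and let $v=v[u]$. Then
\begin{gather*}
u-U=O_*(M),\qquad u=\bar u+(\tau-\tau_0)v+O_*(\rho^2M),\\
\cL v=O_*(\rho^2M),\qquad \Delta\bar u=O_*(M).
\end{gather*}
\end{lemm}

\begin{proof}
We first prove \eqref{cell2} for $z=u-U$, with $\sup|z|$ on the right. In place of \eqref{weakcell} we have
\[
\int\Big(\rho_0^2A\,Xz\cdot X\xi+\frac{\p_\tau z\,\p_\tau\xi}A\Big)dy\,d\tau+\sum_j\alpha_j\int B_j\nabla_yz_j\cdot\nabla_y\xi_j\,dy=0,
\]
where $B_j=J_j(\mathrm{Id}+\nabla f_j\otimes\nabla f_j)^{-1}$. The corresponding seminorm is
\[
\mathcal N(z)^2:=\rho_0^2\|\nabla_yz\|_{L^2}^2+\|\p_\tau z\|_{L^2}^2+\sum_j\|\nabla_yz_j\|_{L^2}^2.
\]
The test functions of Lemma \ref{cell} give
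\[
\mathcal N(\eta\p_y^nz)\le C\Big(\rho_0\|\p_y^nz\|_{L^2}+\sum_j\|\p_y^nz_j\|_{L^2}+\sum_{|n'|<|n|}\mathcal N(\p_y^{n'}z)\Big).
\]
For $n\ne0$ the last sum dominates the other terms. So $\mathcal N(\p_y^nz)\le C\sup|z|$ on smaller cells, by induction. This bounds $\p_y^nz_j$ and $\p_y^n\p_\tau z$ in $L^2$, and hence also $\p_y^nz$. Then \eqref{cell2} follows from \eqref{lap} as before.

Thus $u-U=O_*(M)$ and $\p_\tau^2u=O_*(\rho^2M)$, which gives the expansion of $u$. On $\Gamma_j$ we have $\p_\nu u=(-1)^jv/\delta+O_*(M)$ by \eqref{normal}, and $\Delta_Su=\Delta u_j+O_*(M)$. The boundary conditions become
\[
\alpha_1\Delta u_1=v/\delta+O_*(M),\qquad \alpha_2\Delta u_2=-v/\delta+O_*(M).
\]
The last two assertions are linear combinations of these equations.
\end{proof}

Let $u$ be a solution in $Z_r$ with $|u|\le1$. Let $0<a\le s$ and $a<2$. Lemma \ref{redHC} with $M=1$, Lemma \ref{barrier}, and the interior gradient estimate for the Poisson equation give
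\begin{equation}\label{HC1}
\cL v=O_*(\rho^2),\qquad v=O_*(\hr^a),\qquad|\nabla\bar u|\le C/r.
\end{equation}
Consequently
\begin{equation}\label{HC2}
|u-\bar u(0)|\le CM,\qquad M:=\hr^{\min\{a,1\}}.
\end{equation}
A second application of Lemma \ref{redHC}, with this $M$, yields
\begin{equation}\label{HC3}
\cL v=O_*(\rho^2M),\qquad \nabla u=\frac v\delta\,e_d+O(M/\rho).
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainHC} (i)]
Here $s\ge2$. Take $u=u_h^\ep$, $r=r_0/2$ and $a=1$. Then \eqref{HC3} gives $\cL v=O_*(\rho^3)$, so $v=O_*(\rho^2)$ by Lemma \ref{barrier}. By \eqref{HC3} again, $\nabla u$ is bounded in the gap.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainHC} (ii)]
Here $s<2$, and we take $a=s$. By \eqref{HC1}, $v[u]$ satisfies the hypotheses of Lemma \ref{amp} for a small $\theta>0$. This fact and \eqref{HC3} replace Proposition \ref{propLC}.

\emph{The limit.} We check that $u_h^\ep$ converges. Let $w$ be the difference of two subsequential limits. By \eqref{HC2}, $w$ is continuous at the origin. For $t>0$ the functions $(\pm(w-w(0))-t)_+$ are therefore bounded and vanish near the origin. Since $\nabla w=O(|x|^{-d})$, we may use them as test functions. We find $\nabla w=0$ wherever $|w-w(0)|>t$. Hence $w$ is constant, and so $w=0$.

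Now \eqref{cdef}--\eqref{Vbound} and the convergence $V^\ep\to V_c$ follow as in Subsection \ref{seclim}. Since $\min\{s,1\}-1>s-2$, the error term in the formula \eqref{HC3} for $\nabla u$ is $o(\ep^{(s-2)/2})$. By \eqref{Vbound}, $V^\ep/(1+|y|^2)$ is uniformly small for large $|y|$. This proves \eqref{limHC} with the norm
\[
N(c):=\sup\frac{|V_c|}{1+Q}.
\]

\emph{Surjectivity.} We prove Lemma \ref{local} for the present problem. Take $\Phi=(\tau-\tau_0)\varphi$ and define $u^*=\Phi+w$ as before, so that $|u^*|\le Cr^s$. The inequality $2s+b>0$ says that $|x'|^{2s-2}$ is locally integrable in $\R^{d-1}$. Hence the energy of $\Phi$ in $Z_r$ is bounded, and $\|\ep\rho^{s-3}\|\to0$ by dominated convergence.

Since $\Phi$ is affine in $x_d$, we have $\Delta\Phi=O(\rho^{s-2})$. Since $\alpha_1(1-\tau_0)=\alpha_2\tau_0=1/\lambda$, we also have
\[
J_j(\p_\nu\Phi+\alpha_j\Delta_S\Phi)=(-1)^{j-1}\frac{\cL\varphi}{\lambda\delta}+O(\rho^s)\quad\text{on }\Gamma_j.
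\]
Let $\xi$ be admissible and vanish outside $Z_r$, with $\cE(\xi,\xi)=1$. The Poincar\'e inequality on $\Gamma_j$ gives $\|\xi_j\|\le Cr$. By Green's formula, \eqref{phi} and \eqref{vertical},
\[
|\cE(\Phi,\xi)|\le C\int\Big(\frac{|\cL\varphi|}{\delta}|\xi_1-\xi_2|+\rho^s\big(|\xi_2|+\delta^{1/2}I\big)\Big)dx'\le C\|\rho^s+\ep\rho^{s-3}\|.
\]
So $\cE(w,w)^{1/2}\le Cr^{s+(d-1)/2}$ for small $\ep$, and
\[
\|v[u^*]-\varphi\|=\|w_1-w_2\|\le Cr^{s+(d+1)/2}\le Cr^{s+d/2}.
\]
This is Lemma \ref{local}. Steps 1--4 of Subsection \ref{seconto} now apply word for word, with the statements about the interiors of the inclusions omitted.

\emph{The symmetric case.} Suppose that the configuration is symmetric, $\alpha_1=\alpha_2=\alpha$, and $h=x_d$. By uniqueness $u_h^\ep$ is odd in $x_d$, and by the maximum principle it is nonnegative for $x_d>0$. The limit $u^0=u_h^0$ has the same properties, and it tends to $0$ at the origin by \eqref{HC2}. It is positive in $\Omega_0\cap\{x_d>0\}$. It is also positive on $\p D_1^0\setminus\{0\}$, since at a zero we would have $\Delta_Su^0\ge0$ and, by Hopf's lemma, $\p_\nu u^0>0$.

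We construct a subsolution for $\ep=0$. Let $\vartheta=2x_d/\delta$ and
\[
W=(|x'|^s+|x'|^{s+1/2})\psi_0(\omega),\qquad \underline u=\vartheta W+K|x'|^{s+2}(\vartheta^3-\vartheta).
\]
In the upper half of the gap, where $0<\vartheta<1$,
\[
\Delta\underline u=\vartheta\big(24K|x'|^{s+2}\delta^{-2}+O(|x'|^{s-2})+O(K|x'|^s)\big).
\]
On $\Gamma_1$, \eqref{polar} and \eqref{diff} give
\[
\p_\nu\underline u+\alpha\Delta_S\underline u=\frac\alpha\delta\cL W+O(K|x'|^s)\ge\frac{|x'|^{s-3/2}}C-C|x'|^{s-1}-CK|x'|^s.
\]
Fix $K\ge1$ large and then $r$ small, so that both expressions are positive for $0<|x'|\le r$.

By positivity and Hopf's lemma on $\{x_d=0\}$, there is $\kappa>0$ with $u^0\ge\kappa\underline u$ on the part $|x'|=r$ of the upper half gap. The function $F=u^0-\kappa\underline u$ is superharmonic in this half gap, continuous on its closure, and zero for $x_d=0$. It has no minimum on $\Gamma_1\cap\{0<|x'|<r\}$, because $\p_\nu F+\alpha\Delta_SF<0$ there. Hence $F\ge0$. It follows that $v[u^0]=2u^0_1\ge2\kappa|x'|^s\psi_0$, and \eqref{cdef} gives $\langle c(x_d),\psi_0\rangle>0$.
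\end{proof}

\section*{Discussion}\addcontentsline{toc}{section}{\protect\numberline{}Discussion}

For the two problems singled out in \cite{FJKL}, namely \eqref{LC} with $k_j=\infty$ and \eqref{HC}, Theorems \ref{mainLC} and \ref{mainHC} give a necessary and sufficient condition for the stress to be finite under all loadings. The condition and the blow-up rate depend only on the bonding parameters and the curvatures at the contact point. The conductivities $k_j$ and the global shapes enter the asymptotic formulas only through $c(h)$. When the parameters lie beyond the threshold, the loadings treated in \cite{FJKL} belong to the kernel of $c$.

Some questions remain. Our constants are not claimed to be uniform in the bonding parameters. For \eqref{LC} the proof that $c\ne0$ is indirect, and it does not tell for which asymmetric configurations a uniform field already excites the singular mode. We have not treated HC-type interfaces around inclusions of positive conductivity, or membranes of positive thickness.

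\end{document}
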